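\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ques}{Question}
\newtheorem*{ques*}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A dimension-free Stein--Weiss theorem]{A dimension-free Stein--Weiss theorem for Sobolev spaces of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

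\begin{document}
\begin{abstract}
We prove the Stein--Weiss formula
\[
[W^{k,p_0}(U,\omega_0),W^{k,p_1}(U,\omega_1)]_\theta=W^{k,p}(U,\omega),
\]
and its analogue for the real method, for Muckenhoupt perturbations of an arbitrary semi-log-concave weight on an arbitrary convex open set $U\subset\R^d$. The order $k$ is unrestricted, both the weight and the exponent may change, and one exponent may equal $1$. The constants do not depend on the dimension, on $U$, or on the semi-log-concave weight. When $\omega$ itself is semi-log-concave, our condition on the weights is necessary and sufficient for the formula to hold uniformly under Gaussian localisations and dilations. The proof rests on a dimension-free Calder\'on--Zygmund decomposition of every order, built from stochastic localisation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Aims}
Let $\omega_0,\omega_1$ be weights on an open set $U\subset\R^d$. For $p_0,p_1\in[1,\infty)$ and $\theta\in(0,1)$ define $p$ and $\omega$ by
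\begin{equation}\label{eq:pw}
\frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1},\qquad
\omega^{1/p}=\omega_0^{(1-\theta)/p_0}\omega_1^{\theta/p_1}.
\end{equation}
By the theorem of Stein and Weiss \cite{SW,Cal}, $L^p(\omega)$ is the complex interpolation space $[L^{p_0}(\omega_0),L^{p_1}(\omega_1)]_\theta$. Cwikel and Einav \cite{CE} asked for a counterpart of this theorem for Sobolev spaces, with a view to interpolating rates of convergence in Fokker--Planck equations. For spaces of a common order $k$, their problem is the following.

\begin{ques}\label{q1}
For which weights is it true that
\begin{equation}\label{eq:SW}
[W^{k,p_0}(U,\omega_0),W^{k,p_1}(U,\omega_1)]_\theta=W^{k,p}(U,\omega)\,?
\end{equation}
\end{ques}

The basic weights in that application are equilibria $e^{-V}$ and their perturbations. They are usually far from doubling, and $d$ may be proportional to a number of particles. Since the Stein--Weiss theorem does not see the dimension, there is a second question.

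\begin{ques}\label{q2}
When are the norms in \eqref{eq:SW} equivalent with constants independent of $d$?
\end{ques}

We recall three groups of earlier results.

\textbf{Weights of Euclidean type:} Without weights, on $\R^d$, formula \eqref{eq:SW} is classical for $p_0,p_1>1$ and is due to Milman \cite{Mil} for $p_0=1$. The real method was treated by DeVore and Scherer \cite{DS}. There are versions for polynomially regular weights \cite{Lof}, for power weights \cite{LLRV,Roo}, and, for $k=1$ and the real method, for doubling measures with a Poincar\'e inequality \cite{Badr}. The tools in this circle are Fourier multipliers, coverings and extension operators.

\textbf{The theorem of Cwikel and Einav:} In \cite{CE}, \eqref{eq:SW} is proved on $\R^d$ for $k=1$ and $p_0=p_1$, provided that the weights are locally bounded above and below and $\log(\omega_0/\omega_1)$ is Lipschitz.

\textbf{Riesz transforms:} For $p_0,p_1>1$, dimension-free interpolation can be deduced from dimension-free bounds for Riesz transforms. These are due to Meyer \cite{Mey} for the Gaussian weight and all $k$, and to Bakry \cite{Bak} for $k=1$ when $\nabla^2V$ is bounded below. Weighted forms of Bakry's bounds are in \cite{Dah,DPS}. This route does not reach the exponent $1$. For higher orders it meets boundary conditions, and derivatives of $V$ which convexity does not control.

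We answer both questions, for all $k$ and all finite exponents not both equal to $1$, for Muckenhoupt perturbations of any $e^{-V}$ with $\nabla^2V$ bounded below. For $k\ge2$ we know of no earlier proof of \eqref{eq:SW} for a general log-concave weight, even with $\omega_0=\omega_1$ and with constants depending on the weight.

\subsection{The setting}
Throughout, $U\subset\R^d$ is non-empty, open and convex, $k\ge1$ is an integer, and $p,\omega$ are given by \eqref{eq:pw}. We assume that $p_0,p_1$ are not both $1$, so that $p>1$. A weight is a measurable function $U\to(0,\infty)$. Tensors carry the Hilbert--Schmidt norm. We put
\[
J^kf=(f,\nabla f,\dots,\nabla^kf),\qquad |J^kf|^2=\sum_{i=0}^k|\nabla^if|^2,
\]
and $W^{k,p}(\omega)=W^{k,p}(U,\omega)$ is the space of $f\in W^{k,1}_{loc}(U)$ for which the norm $\norm{J^kf}_{L^p(\omega)}$ is finite. We always make the qualitative assumption $\omega_j^{-1/p_j}\in L^{p_j'}_{loc}(U)$ for $j=0,1$. The three Sobolev spaces in \eqref{eq:SW} are then Banach spaces, continuously embedded in $W^{k,1}_{loc}(U)$.

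\begin{definition}
A weight $\rho=e^{-V}$ is \emph{semi-log-concave} if $V+|x|^2/4$ is convex on $U$. Let $\gamma_{s,y}(x)=e^{-s|x-y|^2/2}$. For $s\ge1$ and $y\in\R^d$, the \emph{Gaussian localisation} $\mu_{s,y}$ of $\rho$ is the probability measure on $U$ proportional to $\gamma_{s,y}\rho\,dx$. We write $\av{g}_{s,y}=\int g\,d\mu_{s,y}$. For $1<q<\infty$, the Muckenhoupt characteristic of a weight $u$ relative to $\rho$ is
\[
[u]_q=\sup_{s\ge1,\ y\in\R^d}\av{u}_{s,y}\,\av{u^{-1/(q-1)}}_{s,y}^{\,q-1}.
\]
\end{definition}

No smoothness of $V$ or of $\partial U$ is required, and $\rho$ may have infinite mass. Any lower bound on $\nabla^2V$ can be brought to the above form by a dilation. For $\rho=1$ on $\R^d$, $[u]_q$ is a local form of the heat characteristic of \cite{PV}, and it is finite for every classical $A_q$ weight.

\subsection{Main results}
\begin{theorem}\label{thm:main}
Let $\rho$ be semi-log-concave, and write $\omega_j=w_j\rho$ and $\omega=w\rho$. Suppose that, for some $q\in(1,\infty)$ and $A<\infty$,
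\[
[w]_p\le A,\qquad [w_0]_q\le A,\qquad [w_1]_q\le A.
\]
Then
\[
[W^{k,p_0}(\omega_0),W^{k,p_1}(\omega_1)]_\theta
=(W^{k,p_0}(\omega_0),W^{k,p_1}(\omega_1))_{\theta,p}=W^{k,p}(\omega).
\]
The constants in the equivalences of norms depend only on $k,p_0,p_1,\theta,q$ and $A$.
\end{theorem}

The exponent $q$ may be arbitrarily large, so only an $A_\infty$ condition is imposed at the endpoints. If $\omega$ is itself semi-log-concave, the hypothesis says that H\"older's inequality can be reversed after smoothing by the heat flow. It is then sharp in the following sense.

\begin{theorem}\label{thm:iff}
If $\omega$ is semi-log-concave, the following are equivalent.
\begin{enumerate}[(i)]
\item There is $A<\infty$ such that, for all $s\ge1$ and $y\in\R^d$,
\begin{equation}\label{eq:RH}
\Big(\int_U\gamma_{s,y}\omega_0\Big)^{\frac{1-\theta}{p_0}}\Big(\int_U\gamma_{s,y}\omega_1\Big)^{\frac{\theta}{p_1}}\le A\Big(\int_U\gamma_{s,y}\omega\Big)^{\frac1p}.
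\end{equation}
\item Formula \eqref{eq:SW} holds for the weights $x\mapsto(\gamma_{s,y}\omega_j)(\lambda x)$ on $\lambda^{-1}U$, with constants independent of $s\ge1$, $y\in\R^d$ and $\lambda\ge1$.
\end{enumerate}
In that case \eqref{eq:SW} holds for $\omega_0,\omega_1$, with constants depending only on $k,p_0,p_1,\theta,A$.
\end{theorem}

Here are three consequences. In the first, $\phi$ may be $1$, or the distance to $\partial U$.

\begin{cor}\label{cor:dist}
Let $\rho$ be semi-log-concave, let $\phi$ be positive and concave on $U$, and let $g_0,g_1$ be real $L$-Lipschitz functions. For all $\alpha_0,\alpha_1>-1$, formula \eqref{eq:SW} holds for $\omega_j=\phi^{\alpha_j}e^{g_j}\rho$, with constants depending only on $k,p_0,p_1,\theta,\alpha_0,\alpha_1,L$.
\end{cor}

The second concerns the question on homogeneous spaces at the end of \cite{CE}. Let $\dot W^{k,p}(\omega)$ be the space of $f\in W^{k,1}_{loc}(U)$, modulo polynomials of degree less than $k$, with finite norm $\norm{\nabla^kf}_{L^p(\omega)}$.

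\begin{cor}\label{cor:hom}
If $\omega$ is log-concave and integrable and \eqref{eq:RH} holds for all $s>0$ and $y\in\R^d$, then $[\dot W^{k,p_0}(\omega_0),\dot W^{k,p_1}(\omega_1)]_\theta=\dot W^{k,p}(\omega)$, with constants depending only on $k,p_0,p_1,\theta,A$.
\end{cor}

The third is an endpoint result outside the range of Meyer's inequalities. Let $\mathbb D^{k,p}$ be the Malliavin--Sobolev space on Wiener space, that is, the closure of the smooth cylindrical functions in the norm $\norm{J^kf}_{L^p}$.

\begin{cor}\label{cor:wiener}
If $1<p_1<\infty$ and $1/p=1-\theta+\theta/p_1$, then $[\mathbb D^{k,1},\mathbb D^{k,p_1}]_\theta=\mathbb D^{k,p}$.
\end{cor}

\subsection{Plan of the paper}
The outline of the proof is classical. One takes differences of Calder\'on--Zygmund truncations at consecutive heights and multiplies them by analytic coefficients; compare \cite{JJ} for Hardy spaces and \cite{Badr} for truncations of Sobolev functions. The difficulty is to truncate without cubes, coverings or doubling. We replace cubes by the random measures of Eldan's stochastic localisation \cite{Eld}. Our local polynomial approximations are then functions of a point $x$ and of a Brownian path. As random variables they obey martingale inequalities. For each frozen path they are smooth in $x$, with dimension-free bounds on their derivatives. This allows us to build stopping rules which can be differentiated $k$ times.

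In \S\ref{sec:pre} we collect the properties of Gaussian localisations. In \S\ref{sec:simple} we prove the simpler inclusion and reduce the other one to a decomposition, which is constructed in \S\ref{sec:hard}. The results stated above are deduced in \S\ref{sec:proofs}, and \S\ref{sec:final} contains some remarks. Proofs by standard methods are placed in an appendix.

\section{Preliminaries: Gaussian localisation}\label{sec:pre}
Fix a semi-log-concave $\rho$. Functions may take values in a Euclidean space $H$ of any finite dimension. A constant $C$ may depend on $k,p_0,p_1,\theta,q,A$ and on the exponents and orders of differentiation in the statement at hand, but on nothing else. When $(s,y)$ is understood we write
\[
t=s^{-1/2},\qquad \av g=\av g_{s,y},\qquad \norm g_m=\norm g_{L^m(\mu_{s,y})}.
\]

\subsection{The localisation process}
We use the description of stochastic localisation by noisy observations; see \cite{EM}. Let $\PP$ be the product of $\rho\,dx$ on $U$ with Wiener measure, and let $\E$ be the integral with respect to $\PP$. The two coordinates are a point $X\in U$ and a standard Brownian motion $B$ in $\R^d$. Put
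\[
Y_s=X+B_s/s,\qquad \mathcal F_s=\sigma(Y_u:1\le u\le s),\qquad s\ge1.
\]
The measure $\PP$ is $\sigma$-finite on $\mathcal F_1$, and conditionally on $Y_1$ it is a probability measure. We identify a function $g$ on $U$ with $g(X)$, and write $\E_s$ for conditional expectation given $\mathcal F_s$. By Bayes' formula, the conditional law of $X$ given $\mathcal F_s$ is $\mu_{s,Y_s}$. Thus
\[
\E_sg=\av g_{s,Y_s}.
\]
If $\av{|g|}_{s,y}$ is always finite, this is a continuous martingale. It tends to $g(X)$ as $s\to\infty$, since $Y_s\to X$. If $g\in L^m(\mu_{1,0})$ for some $m>1$, then $\av g_{s,y}$ is smooth in $(s,y)$.

The next lemma belongs to the theory of weighted martingale inequalities \cite{IK,DM}. Its proof is recalled in the appendix.

\begin{lemma}\label{lem:weights}
Let $[u]_q\le A$. There are $\tilde q\in(1,q)$ and $\kappa>1$, depending only on $q$ and $A$, for which the following hold.
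\begin{enumerate}[(i)]
\item $[u]_{\tilde q}\le C$.
\item For every stopping time $\tau$ and every random variable $\xi\ge0$,
\[
A^{-1}\big(\E_\tau\xi^{1/q}\big)^q\le\frac{\E_\tau[u\xi]}{\E_\tau u}\le C\big(\E_\tau\xi^\kappa\big)^{1/\kappa}\quad\text{on }\{\tau<\infty\}.
\]
\item $\E[u\sup_s|\E_sg|^q]\le C\,\E[u|g|^q]$.
\item If $m\ge2$ and $M$ is a continuous $H$-valued local martingale starting from $0$, with quadratic variation $[M]$, then
\[
C^{-1}\E\big[u[M]_\infty^{m/2}\big]\le\E\big[u\sup_s|M(s)|^m\big]\le C\,\E\big[u[M]_\infty^{m/2}\big].
\]
\end{enumerate}
\end{lemma}

\subsection{Poincar\'e inequalities}
The density of $\mu_{s,y}$ is $e^{-s|x|^2/4}$ times a log-concave function. This is the source of the next two lemmas, which are also proved in the appendix. The second is an $L^1$ relative of the $H^{-1}$ inequality of Barthe and Klartag \cite{BK}.

\begin{lemma}\label{lem:poincare}
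For $1<m<\infty$, $0\le j\le n$ and $g\in W^{n,m}(\mu_{s,y};H)$,
\[
\norm{\nabla^jg}_m\le C\sum_{j\le i<n}t^{i-j}|\av{\nabla^ig}|+Ct^{n-j}\norm{\nabla^ng}_m.
\]
In particular, every $H$-valued polynomial $\pi$ of degree at most $k$ satisfies
\begin{equation}\label{eq:poly}
\norm{\nabla^j\pi}_m\le C\sum_{j\le i\le k}t^{i-j}|\av{\nabla^i\pi}|.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:Hminus}
Let $1<r\le2$, $s'>s$ and $g\in W^{1,r}(\mu_{s,y};H)$. Conditionally on $Y_s=y$,
\[
\norm{g-\av g}_1\le Ct\Big(\E_s|\E_{s'}\nabla g|+(s/s')^{1/r'}\norm{\nabla g}_r\Big).
\]
\end{lemma}

\subsection{Derivatives of averages}
The polynomials in the following proof are the Appell polynomials of $\mu_{s,y}$. They also appear, together with exponential tilts, in recent work on the Kannan--Lov\'asz--Simonovits problem; see \cite{BalK}.

\begin{lemma}\label{lem:appell}
Let $i\ge1$, $1<m<\infty$ and $g\in L^m(\mu_{s,y};H)$. For every unit tensor $e\in H\otimes(\R^d)^{\otimes i}$ there is an $H$-valued polynomial $\pi$, independent of $g$ and $m$, such that
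\[
t^i\,e\cdot\nabla_y^i\av g_{s,y}=\av{\pi\cdot g}_{s,y},\qquad \norm\pi_{m'}+t\norm{\nabla\pi}_{m'}\le C.
\]
Consequently
\begin{equation}\label{eq:appell}
|\nabla_y^i\av g_{s,y}|\le Ct^{-i}\norm{g-\av g}_m\le Ct^{-i}\norm g_m.
\end{equation}
\end{lemma}
\begin{proof}
We have $\av g_{s,y+th}=\av{g\Phi_h}$, where $\Phi_h(x)=e^{h\cdot x/t}/\av{e^{h\cdot x/t}}$. Let $\pi$ be the contraction of $e$ with $\nabla_h^i\Phi_h|_{h=0}$. It has degree at most $i$ and satisfies the identity. Now differentiate $t^j\av{\nabla_x^j\Phi_h}=h^{\otimes j}$ exactly $i$ times at $h=0$. This gives $\av{\nabla^j\pi}=0$ for $j<i$, and $t^i|\nabla^i\pi|\le i!$. The bound on $\pi$ follows from Lemma \ref{lem:poincare}. Taking the supremum over $e$ gives \eqref{eq:appell}.
\end{proof}

\section{The simpler inclusion, and a reduction}\label{sec:simple}
Write $W_j=W^{k,p_j}(\omega_j)$ and $W=W^{k,p}(\omega)$. The first lemma is the argument of \cite[\S3]{CE}.

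\begin{lemma}\label{lem:simple}
The spaces $[W_0,W_1]_\theta$ and $(W_0,W_1)_{\theta,p}$ embed in $W$, with norms at most $1$ and $C$ respectively.
\end{lemma}
\begin{proof}
The map $J^k$ is an isometry of $W_j$ into $L^{p_j}(\omega_j;H)$ for a suitable $H$. Both methods, applied to these Lebesgue spaces, give $L^p(\omega;H)$, and the complex method does so isometrically. See \cite[Theorems 5.5.1 and 5.5.3]{BL}; the Euclidean range does not affect the constants.
\end{proof}

\begin{definition}
Let $\D$ be the space of sums $f=\sum_{\nu\in\Z}u_\nu$, with $u_\nu\in W_0\cap W_1$, for which
\begin{equation}\label{eq:D}
\max_{j=0,1}\Big\lVert\sum_{\nu}e^{(j-\theta)\nu}|J^ku_\nu|\Big\rVert_{L^{p_j}(\omega_j)}<\infty.
\end{equation}
The norm $\norm f_\D$ is the infimum of \eqref{eq:D} over all such representations.
\end{definition}

By H\"older's inequality, \eqref{eq:D} dominates the norm of $\sum_\nu|J^ku_\nu|$ in $L^p(\omega)$. So the series converges in $W$, and $\norm f_W\le\norm f_\D$. Adding representations term by term shows that $\D$ is complete.

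\begin{lemma}\label{lem:D}
The space $\D$ embeds in $[W_0,W_1]_\theta$ and in $(W_0,W_1)_{\theta,p}$, with norms at most $1$ and $C$ respectively.
\end{lemma}
\begin{proof}
By dominated convergence, $F(z)=\sum_\nu e^{(z-\theta)\nu}u_\nu$ converges in $W_j$ uniformly on the line $\operatorname{Re}z=j$, and its norm there is at most \eqref{eq:D}. So $F$ is admissible for the complex method, and $F(\theta)=f$. Next, \eqref{eq:D} dominates $(\sum_\nu\norm{e^{(j-\theta)\nu}u_\nu}_{W_j}^{p_j})^{1/p_j}$. Hence $f$ lies in the Lions--Peetre space of means with exponents $p_0,p_1$, which is $(W_0,W_1)_{\theta,p}$ by \cite[Theorem 3.12.1]{BL}.
\end{proof}

It remains to embed $W$ in $\D$.

\section{Towards the difficult inclusion}\label{sec:hard}
In this section we assume the hypotheses of Theorem \ref{thm:main} and prove the following.

\begin{prop}\label{prop:main}
Let $f\in W$ be real, with $\norm f_W=1$. There are functions $S_N$, $N\ge0$, such that $\norm{S_N}_\D\le C$ and $S_N\to f$ in $L^p(\omega)$.
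\end{prop}

By Lemma \ref{lem:weights}(i), we can fix $1<r<r_1<\min(p,2)$, depending only on $p$ and $A$, with $[w]_{p/r_1}\le C$. H\"older's inequality gives $J^kf\in L^{r_1}(\mu_{s,y})$ for all $(s,y)$. Put
\[
T(s)=\E_s\nabla^kf,\qquad a(s)=(\E_s|J^kf|^r)^{1/r},\qquad a^*=\sup_{s\ge1}(\E_s|J^kf|^{r_1})^{1/r_1}.
\]
Then $|T(s)|\le a(s)\le a^*$ and $a(s)>0$. By Lemma \ref{lem:weights}(iii),
\begin{equation}\label{eq:astar}
\E[w(a^*)^p]\le C.
\end{equation}

\subsection{Local polynomials}
Let $P_{s,y}$ be the polynomial of degree at most $k$ for which
\begin{equation}\label{eq:P}
\av{\nabla^j(f-P_{s,y})}_{s,y}=0,\qquad 0\le j\le k.
\end{equation}
This is a triangular system, so $P_{s,y}$ exists, is unique, and is smooth in $(s,y)$. By Lemma \ref{lem:poincare},
\begin{equation}\label{eq:rem}
\norm{\nabla^j(f-P_{s,y})}_r\le Ct^{k-j}\norm{\nabla^kf}_r,\qquad 0\le j\le k.
\end{equation}
An unadorned $\nabla$ always acts on the argument of $f$ or of the polynomial. With maxima taken over $1\le i\le k$ and $0\le j\le k$, define
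\begin{align*}
\delta_{s,y}&=\max_{i,j}t^{i+j-k}\,\big|\nabla_z^i\av{\nabla^j(f-P_{s,y})}_{s,z}\big|_{z=y},\\
\Theta_{s,y}(x)&=\max_{i,j}t^{i+j-k}\,|\nabla_y^i\nabla^jP_{s,y}(x)|.
\end{align*}
Write $\delta(s)=\delta_{s,Y_s}$. By \eqref{eq:appell} and \eqref{eq:rem}, $\delta(s)\le Ca(s)$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[(i)]
\item $\norm{\Theta_{s,y}}_m\le C\delta_{s,y}$ for every $m\in(1,\infty)$.
\item There is $\eta>0$, depending only on $r$, such that for all $\lambda>0$ and $L\ge1$,
\[
\delta(s)/\lambda\le C\Big(\E_s|T(16^Ls)-T(s)|/\lambda+4^{-L}\Big)^\eta\quad\text{on }\{a(s)\le\lambda\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We show by induction on $i$ that $\norm{\nabla_y^i\nabla^jP_{s,y}}_m\le Ct^{k-i-j}\delta_{s,y}$ for all $j$. Differentiating \eqref{eq:P} $i$ times in $y$ gives
\[
|\av{\nabla_y^i\nabla^jP_{s,y}}|\le t^{k-i-j}\delta_{s,y}+\sum_{0<l<i}\binom il\big|\nabla_z^{i-l}\av{\nabla_y^l\nabla^jP_{s,y}}_{s,z}\big|_{z=y}.
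\]
By \eqref{eq:appell} and the induction hypothesis, this is at most $Ct^{k-i-j}\delta_{s,y}$. Now apply \eqref{eq:poly} to $\nabla_y^iP_{s,y}$.

(ii) By homogeneity let $\lambda=1$. Condition on $Y_s=y$, and put
\[
s'=16^Ls,\qquad R=f-P_{s,y},\qquad \Delta=\E_s|T(s')-T(s)|+4^{-L}\le3.
\]
Note that $\E_{s'}\nabla^kR=T(s')-T(s)$. Lemma \ref{lem:Hminus} gives $\norm{\nabla^{k-1}R}_1\le Ct\Delta^{2/r'}$. We also have $\norm{\nabla^{k-1}R}_r\le Ct$ and $\E_s|T(s')-T(s)|^r\le2^r$. Let $r_0=(1+r)/2$. By H\"older's inequality there is $\eta\in(0,1)$ with
\[
\norm{\nabla^{k-1}R}_{r_0}\le Ct\Delta^\eta,\qquad (\E_s|T(s')-T(s)|^{r_0})^{1/r_0}\le C\Delta^\eta.
\]
For $j<k$, Lemma \ref{lem:poincare} gives $\norm{\nabla^jR}_{r_0}\le Ct^{k-j}\Delta^\eta$. So, by \eqref{eq:appell}, the terms with $j<k$ in $\delta_{s,y}$ are at most $C\Delta^\eta$. For $j=k$, take $\pi$ from Lemma \ref{lem:appell} and write
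\[
\av{\pi\cdot\nabla^kR}=\E_s\big[\E_{s'}\pi\cdot(T(s')-T(s))\big]+\E_s\big[(\pi-\E_{s'}\pi)\cdot\nabla^kR\big].
\]
The first term is at most $C\Delta^\eta$. By Lemma \ref{lem:poincare} for $\mu_{s',Y_{s'}}$, the second is at most $C4^{-L}t\norm{\nabla\pi}_{r'}\le C\Delta^\eta$.
\end{proof}

\subsection{Summing over scales}
Let $s_n=16^n$ and $t_n=4^{-n}$ for $n\ge0$. We denote by $a_n,\delta_n,P_n,\Theta_n$ the above objects at $(s,y)=(s_n,Y_{s_n})$, and put $E_n=\E_{s_n}$ and $P_{-1}=0$. The increments of the polynomials are measured by
\[
M_n=\big(t_n^{j-k}\av{\nabla^j(f-P_{n-1})}_{s_n,Y_{s_n}}\big)_{0\le j\le k}.
\]
By \eqref{eq:P}, $f$ may be replaced here by $P_n$. Hence, by \eqref{eq:poly},
\begin{equation}\label{eq:incr}
\big(E_n|\nabla^j(P_n-P_{n-1})(X)|^m\big)^{1/m}\le Ct_n^{k-j}|M_n|,\qquad 1<m<\infty.
\end{equation}

These moment bounds concern one scale at a time, whereas we need pointwise bounds at all scales together. The link is the following estimate, which is in the spirit of Dorronsoro's theorem \cite{Dor}.

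\begin{lemma}\label{lem:carleson}
Fix $Q=\max(p,2/\eta)+1$. For $\lambda>0$ let $\sigma=\inf\{s\ge1:a(s)\ge\lambda\}$, and put $I(\lambda)=\E[w\min(a^*,\lambda)^Q]$. Then
\[
\E\Big[w\sum_{n:\,s_n<\sigma}(\delta_n+|M_n|)^Q\Big]\le CI(\lambda).
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} We claim that, for every $n_0$ and every $\lambda$,
\begin{equation}\label{eq:packing}
E_{n_0}\sum_{n\ge n_0}\delta_n^Q\one_{\{a_n\le\lambda\}}\le C\lambda^Q.
\end{equation}
By homogeneity let $\lambda=1$. By conditioning at the first $n\ge n_0$ with $a_n\le1$, we may assume $a_{n_0}\le1$. Write $T_n=T(s_n)$ and $\Psi(T)=(1+|T|^2)^{1/2}$. The function $\Psi$ is convex, and its Hessian is bounded below by a positive absolute constant on the ball of radius $2$. Hence
\[
\Psi(T+h)-\Psi(T)-\nabla\Psi(T)\cdot h\ge\frac{|h|^2}{C(1+|h|)}\qquad\text{for }|T|\le1.
\]
The right side is a convex function of $|h|$. On $\{a_n\le1\}$ we have $E_n|T_{n+L}-T_n|\le2$, so Jensen's inequality gives
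\[
\one_{\{a_n\le1\}}(E_n|T_{n+L}-T_n|)^2\le CE_n[\Psi(T_{n+L})-\Psi(T_n)].
\]
Sum over $n\ge n_0$ and apply $E_{n_0}$. The right side telescopes, and the result is at most $CL$ because $E_{n_0}\Psi(T_n)\le2$. Therefore the expected number of $n\ge n_0$ with $a_n\le1$ and $E_n|T_{n+L}-T_n|>4^{-L}$ is at most $CL16^L$. For all other $n$ with $a_n\le1$, Lemma \ref{lem:local}(ii) gives $\delta_n\le C4^{-\eta L}$. Since always $\delta_n\le Ca_n$, the left side of \eqref{eq:packing} is at most
\[
C\sum_{L\ge1}4^{-\eta QL}L16^L\le C.
\]

\emph{Step 2.} For $l\in\Z$ let
\[
\Sigma_l=e^{-lQ}\sum_n\delta_n^Q\one_{\{e^{l-1}<a_n\le e^l\}},
\]
and let $\tau$ be the first $n$ with $a_n>e^{l-1}$. Expanding the power and using \eqref{eq:packing} repeatedly gives $E_\tau\Sigma_l^m\le m!\,C^m$ for every positive integer $m$. By Lemma \ref{lem:weights}(ii),
\[
\E[w\Sigma_l]\le C\,\E[w\one_{\{\tau<\infty\}}]\le C\,\E[w\one_{\{a^*>e^{l-1}\}}].
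\]
Multiply by $e^{lQ}$ and sum over the $l$ with $e^{l-1}<\lambda$. This gives the first of the bounds
\begin{equation}\label{eq:deltasum}
\E\Big[w\sum_{s_n<\sigma}\delta_n^Q\Big]\le CI(\lambda),\qquad
\E\Big[w\int_1^\sigma\delta(s)^Q\,\frac{ds}s\Big]\le CI(\lambda).
\end{equation}
The same argument applies to the times $us_n$, for any $u\in[1,16)$. Integration with respect to $du/u$ gives the second bound.

\emph{Step 3.} We have $|M_0|\le a_0$, so the term $n=0$ is harmless. Fix $n\ge1$ and, for $s_{n-1}\le s\le s_n$, let
\[
M^j(s)=t_n^{j-k}\av{\nabla^j(f-P_{n-1})}_{s,Y_s},\qquad 0\le j\le k.
\]
Extend these processes to be constant outside that interval. They are continuous local martingales starting from $0$, their final values form $M_n$, and $M^k(s)=T(s)-T(s_{n-1})$ on the interval. By It\^o's formula,
\[
d[M^j]=t_n^{2(j-k)}\big|\nabla_z\av{\nabla^j(f-P_{n-1})}_{s,z}\big|_{z=Y_s}^2\,\frac{ds}{s^2}.
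\]
Split $f-P_{n-1}$ into $f-P_{s,Y_s}$ and $\pi=P_{s,Y_s}-P_{n-1}$. The first part contributes at most $t^{k-j-1}\delta(s)$ to the gradient. We have $\av{\nabla^i\pi}_{s,Y_s}=t_n^{k-i}M^i(s)$. So, by \eqref{eq:appell} and Lemma \ref{lem:poincare}, the second part contributes at most
\[
C\norm{\nabla^{j+1}\pi}_2\le Ct^{k-j-1}\sum_{i>j}|M^i(s)|.
\]
It follows that
\[
d[M^j]\le C\Big(\delta(s)+\sum_{i>j}|M^i(s)|\Big)^2\frac{ds}s.
\]
Stop at $\sigma$ and apply Lemma \ref{lem:weights}(iv) for $j=k,k-1,\dots,0$ in turn. The interval has logarithmic length $\log16$, so we obtain
\[
\E\big[w|M_n|^Q\one_{\{s_n<\sigma\}}\big]\le C\,\E\Big[w\big([T]_{s_n\wedge\sigma}-[T]_{s_{n-1}\wedge\sigma}\big)^{Q/2}
+w\int_{s_{n-1}\wedge\sigma}^{s_n\wedge\sigma}\delta(s)^Q\frac{ds}s\Big].
\]
Here $[T]_1=0$. Now sum over $n$. The integrals are controlled by \eqref{eq:deltasum}. Since $Q\ge2$, the other terms add up to at most $C\E[w[T]_\sigma^{Q/2}]$. This is at most $CI(\lambda)$ by Lemma \ref{lem:weights}(iv), because $|T(s\wedge\sigma)-T(1)|\le2\min(a^*,\lambda)$.
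\end{proof}

From now on $\kappa$ is the exponent which Lemma \ref{lem:weights} provides for $w_0$ and $w_1$, and
\begin{equation}\label{eq:eps}
\eps=\big((4k+4)\kappa\max(p_0,p_1)\big)^{-1}.
\end{equation}
We gather the quantities to be controlled pointwise in
\[
Z_n=\Theta_n(X)+\big(E_{n+1}\Theta_n(X)^2\big)^{1/2}+\max_{0\le j\le k}t_n^{j-k}|\nabla^j(P_n-P_{n-1})(X)|,
\]
and put $Z_{-1}=0$.

\begin{lemma}\label{lem:majorant}
There is a random variable $v\ge a^*+\sup_n|M_n|$ such that $\E[wv^p]\le C$ and
\begin{equation}\label{eq:Z}
Z_n\le C(a_n+|M_n|)^{1-\eps}v^\eps\qquad\text{for all }n\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Let $d_n=\delta_n+|M_n|$. By Lemma \ref{lem:local}(i) and \eqref{eq:incr}, $E_nZ_n^m\le Cd_n^m$ for every $m\ge2$. With the convention $0/0=0$, define
\[
v=a^*+\sup_nd_n\big(1+(Z_n/d_n)^{1/\eps}\big).
\]
Then \eqref{eq:Z} holds, because $\delta_n\le Ca_n$. Let $\sigma$ be as in Lemma \ref{lem:carleson}, and note that $\sigma=\infty$ when $a^*<\lambda$. By Chebyshev's inequality, Lemma \ref{lem:weights}(ii) and Lemma \ref{lem:carleson},
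\begin{align*}
\E[w\one_{\{v>2\lambda,\ a^*<\lambda\}}]
&\le\lambda^{-Q}\sum_n\E\Big[w\one_{\{s_n<\sigma\}}d_n^Q\big(1+(Z_n/d_n)^{1/\eps}\big)^Q\Big]\\
&\le C\lambda^{-Q}\sum_n\E\big[w\one_{\{s_n<\sigma\}}d_n^Q\big]\le C\lambda^{-Q}I(\lambda).
\end{align*}
Multiply by $\lambda^{p-1}$ and integrate. As $Q>p$, we get $\E[wv^p]\le C\E[w(a^*)^p]$, and \eqref{eq:astar} applies.
\end{proof}

\subsection{A smooth Calder\'on--Zygmund decomposition}
We now freeze the Brownian path and regard all random variables as functions of $X=x$. Since $Y_{s_n}=x+B_{s_n}/s_n$, the functions $a_n$, $M_n$ and
\[
f_n(x)=P_{s_n,\,x+B_{s_n}/s_n}(x),\qquad f_{-1}=0,
\]
are smooth in $x$. Let $D$ denote the total derivative in $x$. The inequalities below hold at almost every point $(x,B)$; the majorant $v$ is never differentiated.

By the chain rule, $D^jf_n$ differs from $(\nabla^jP_n)(x)$ by at most $Ct_n^{k-j}\Theta_n(x)$. Hence, for $0\le j\le k$,
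\begin{equation}\label{eq:Df}
|D^kf_n|\le a_n+CZ_n,\qquad |D^j(f_n-f_{n-1})|\le Ct_n^{k-j}(Z_n+Z_{n-1}).
\end{equation}

\begin{lemma}\label{lem:Da}
For $1\le i\le k$,
\[
t_n^i|D^iM_n|\le C(a_n+|M_n|+Z_{n-1}),\qquad t_n^i|D^i(a_n^2)|\le Ca_n^{2-\eps}v^\eps.
\]
\end{lemma}
\begin{proof}
For $n\ge1$, the components of $M_n$ are $t_n^{j-k}\av{\nabla^j(f-P_{s_{n-1},y})}_{s_n,z}$ with $y=Y_{s_{n-1}}$ and $z=Y_{s_n}$, and $D=\nabla_y+\nabla_z$. We estimate the derivatives in $z$ by \eqref{eq:appell}. A term with at least one derivative in $y$ is then at most $Ct_n^{-i}(E_n\Theta_{n-1}(X)^2)^{1/2}\le Ct_n^{-i}Z_{n-1}$. The remaining term, which is the only one when $n=0$, is at most
\[
Ct_n^{j-k-i}\big(E_n|\nabla^j(f-P_{n-1})(X)|^r\big)^{1/r}\le Ct_n^{-i}(a_n+|M_n|),
\]
by \eqref{eq:rem} and \eqref{eq:incr}.

For the second bound, apply \eqref{eq:appell} to $g=|J^kf|^r$, with $m$ so close to $1$ that H\"older's inequality gives $\norm g_m\le a_n^r(a^*/a_n)^{\eps/k}$. Thus $t_n^i|D^i(a_n^r)|\le Ca_n^r(v/a_n)^{\eps/k}$. The chain rule for the power $2/r$ finishes the proof.
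\end{proof}

We wish to stop when $\Lambda_n=a_n^2+|M_n|^2$ exceeds a given level. Fix a smooth non-increasing $\chi:\R\to[0,1]$ which is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $l\in\Z$ and $n\ge0$ define
\[
c_{l,n}=\sum_{i=0}^n3^{n-i+1}\big(1-\chi(e^{-2l}\Lambda_i)\big),\qquad \zeta_{l,n}=\chi(c_{l,n}),\qquad \zeta_{l,-1}=1,
\]
and
\[
\tau_l=\inf\{n:c_{l,n}\ge1\},\qquad K_l=\max(1,e^{-l}v)^\eps.
\]
Each $\tau_l$ is a stopping time for $(\mathcal F_{s_n})$, and $\tau_l\le\tau_{l+1}$. Since $\Lambda_i\le v^2$,
\begin{equation}\label{eq:finite}
\tau_l<\infty\quad\Longrightarrow\quad e^l<v.
\end{equation}
Since $c_{l,n+1}\ge3c_{l,n}$, the cut-off makes its transition in a single step:
\begin{equation}\label{eq:onestep}
\zeta_{l,n}\equiv1\text{ near }x\text{ if }n<\tau_l(x),\qquad
\zeta_{l,n}\equiv0\text{ near }x\text{ if }n>\tau_l(x).
\end{equation}
Fix $N\ge0$. The truncations and their differences are
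\[
h_l=\sum_{n=0}^N\zeta_{l,n}(f_n-f_{n-1}),\qquad g_l=h_{l+1}-h_l.
\]

\begin{lemma}\label{lem:CZ}
We have $f_N=\sum_lg_l$, and the sum is locally finite in $x$. If $\tau_l(x)>N$, then $g_l$ vanishes near $x$. For $0\le j\le k$,
\begin{equation}\label{eq:CZ}
|D^j\zeta_{l,n}|\le Ct_n^{-j}K_l^{2j},\qquad\text{and}\qquad |D^jg_l|\le Ct_{\tau_l}^{k-j}e^lK_l^{2j+1}\ \text{ on }\{\tau_l\le N\}.
\end{equation}
\end{lemma}
\begin{proof}
The functions $\Lambda_n$ are positive and continuous. So on a compact set $h_l=0$ for very negative $l$, and $h_l=f_N$ for large $l$. This gives the first assertion. The second follows from \eqref{eq:onestep}.

Fix $x$ and $n$. If $\Lambda_i(x)\ge2e^{2l}$ for some $i\le n$, then $c_{l,n}(x)\ge3$ and $\zeta_{l,n}$ vanishes near $x$. Otherwise \eqref{eq:Z} and Lemma \ref{lem:Da} give, for all $i\le n$ and $1\le j\le k$,
\begin{equation}\label{eq:good}
a_i+Z_i\le Ce^lK_l,\qquad t_i^j|D^j\Lambda_i|\le Ce^{2l}K_l^2.
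\end{equation}
By the chain rule,
\[
t_n^j|D^jc_{l,n}|\le C\sum_{i\le n}3^{n-i}4^{-j(n-i)}K_l^{2j}\le CK_l^{2j}.
\]
A second use of the chain rule gives the bound for $D^j\zeta_{l,n}$. Together with \eqref{eq:Df}, this shows that in both cases
\begin{equation}\label{eq:term}
\big|D^j\big(\zeta_{l,n}(f_n-f_{n-1})\big)\big|\le Ct_n^{k-j}e^lK_l^{2j+1},\qquad 0\le j\le k.
\end{equation}

The terms with $n<\tau_l$ cancel in $g_l$. For $j<k$ we can therefore sum \eqref{eq:term} over $n\ge\tau_l$, for both $l$ and $l+1$, to obtain \eqref{eq:CZ}. For $j=k$ let $\tau=\tau_l(x)$. By \eqref{eq:onestep}, near $x$ we have
\[
h_l=f_{\tau-1}+\zeta_{l,\tau}(f_\tau-f_{\tau-1})\ \text{ if }\tau\le N,\qquad h_l=f_N\ \text{ if }\tau>N.
\]
The bounds \eqref{eq:good} hold for all $i<\tau$. So \eqref{eq:Df} and \eqref{eq:term} give $|D^kh_l|\le Ce^lK_l^{2k+1}$. The same applies to $h_{l+1}$.
\end{proof}

\subsection{Changing the weight and the exponent}
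\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{Step 1: the weights.} Put $b=p_0^{-1}\log w_0-p_1^{-1}\log w_1$ and $b_n=E_nb$. By \eqref{eq:pw},
\[
p_j(j-\theta)b=\log w-\log w_j,\qquad j=0,1.
\]
Jensen's inequality and $[w_j]_q\le A$ give, for all $(s,y)$,
\begin{equation}\label{eq:jensen}
\av{w_j}\le Ae^{\av{\log w_j}},\qquad \av{w_j^{-1/(q-1)}}^{q-1}\le Ae^{-\av{\log w_j}}.
\end{equation}
Hence $\norm{b-\av b}_2\le C$, and by \eqref{eq:appell},
\begin{equation}\label{eq:Db}
|D^ib_n|\le Ct_n^{-i},\qquad 1\le i\le k.
\end{equation}
From \eqref{eq:jensen} we also get $e^{p_j(j-\theta)b_n}\le A\,E_nw/E_nw_j$. Let $\tau$ be a stopping time for $(\mathcal F_{s_n})$ and let $\xi\ge1$. Apply the upper bound of Lemma \ref{lem:weights}(ii) to $w_j$ and the lower bound to $w$. On $\{\tau<\infty\}$ this yields
\begin{equation}\label{eq:transfer}
\begin{split}
e^{p_j(j-\theta)b_\tau}E_\tau[w_j\xi]&\le C\,E_\tau w\,(E_\tau\xi^\kappa)^{1/\kappa}\\
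&\le C\,E_\tau w\,(E_\tau\xi^\kappa)^p\le C\,E_\tau[w\xi^{\kappa p}].
\end{split}
\end{equation}

\emph{Step 2: the decomposition for a frozen path.} Fix $\varphi\in C_c^\infty(-1,1)$ with $\sum_{\nu\in\Z}\varphi(\cdot-\nu)=1$. Let $\beta_{l,n}=(p/p_1-p/p_0)l+b_n$, and define
\[
\tilde u_\nu=\sum_{l\in\Z}\sum_{n=0}^{N+1}(\zeta_{l,n-1}-\zeta_{l,n})\,\varphi(\beta_{l,n}-\nu)\,g_l.
\]
These functions are smooth in $x$. Since $\zeta_{l,N+1}g_l=0$, we have $\sum_\nu\tilde u_\nu=f_N$.

A term of $\tilde u_\nu$ vanishes near $x$ unless, at $x$,
\[
\tau_l\le N,\qquad n\in\{\tau_l,\tau_l+1\},\qquad |\beta_{l,n}-\nu|\le1.
\]
In that case its derivatives of order at most $k$ are bounded by $Ce^lK_l^{2k+1}$. This follows from Leibniz's rule, \eqref{eq:CZ}, \eqref{eq:Db} and $t_{\tau_l}\le1$. Since $1+(j-\theta)(p/p_1-p/p_0)=p/p_j$, we obtain
\[
G_j:=\sum_\nu e^{(j-\theta)\nu}|J^k\tilde u_\nu|
\le C\sum_{l:\,\tau_l<\infty}\ \sum_{n=\tau_l}^{\tau_l+1}e^{lp/p_j}e^{(j-\theta)b_n}K_l^{2k+1}.
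\]
By \eqref{eq:finite}, the sum of $K_l^{-1}$ over these $l$ is at most $C$. Therefore
\[
G_j^{p_j}\le C\sum_{l:\,\tau_l<\infty}\ \sum_{n=\tau_l}^{\tau_l+1}e^{lp}e^{p_j(j-\theta)b_n}K_l^{(2k+2)p_j}.
\]
Apply \eqref{eq:transfer} at the stopping times $\tau_l$ and $\tau_l+1$, with $\xi=K_l^{(2k+2)p_j}$. By \eqref{eq:eps}, $\xi^{\kappa p}\le(e^{-l}v)^{p/2}$ when $e^l<v$. Hence
\begin{equation}\label{eq:G}
\E[w_jG_j^{p_j}]\le C\,\E\Big[w\sum_{l:\,e^l<v}e^{lp}(e^{-l}v)^{p/2}\Big]\le C\,\E[wv^p]\le C.
\end{equation}

\emph{Step 3: averaging over the path.} Let $u_\nu(x)$ and $S_N(x)$ be the integrals of $\tilde u_\nu(x,B)$ and $f_N(x,B)$ with respect to Wiener measure. By \eqref{eq:G} and the embeddings $L^{p_j}(\omega_j)\subset L^1_{loc}(U)$, the function $\sum_\nu|J^k\tilde u_\nu|\le G_0+G_1$ is integrable in $B$ and locally in $x$. By Fubini's theorem, $S_N=\sum_\nu u_\nu$, and the weak derivatives of $u_\nu$ are the averages of those of $\tilde u_\nu$. Jensen's inequality and \eqref{eq:G} now give $\norm{S_N}_\D\le C$.

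Finally, $|f_n-f_{n-1}|\le t_n^kZ_n\le Ct_n^kv$, so $f_n$ converges almost everywhere. The limit is $f(X)$, because \eqref{eq:rem} gives $E_0|f(X)-f_n|^r\le Ct_n^{kr}a_0^r$. Thus $|f(X)-f_N|\le Ct_N^kv$, and $\norm{f-S_N}_{L^p(\omega)}\le Ct_N^k$.
\end{proof}

\section{Proofs of the main theorem and of its consequences}\label{sec:proofs}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ and $S_N$ be as in Proposition \ref{prop:main}. The sequence $S_N$ is bounded in $W$, which is reflexive because $p>1$. So it converges weakly to $f$ in $W$. By Mazur's lemma, and after separating real and imaginary parts, the unit ball of $W$ lies in the $W$-closure of a ball of radius $C$ in $\D$. By successive approximation, each element of the unit ball of $W$ is a sum $\sum_{i\ge0}2^{-i}F_i$ with $\norm{F_i}_\D\le C$. Since $\D$ is complete, $W$ embeds in $\D$ with norm at most $2C$. Lemmas \ref{lem:simple} and \ref{lem:D} complete the proof.
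\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Assume (i). Take $\rho=\omega$, so that $w=1$, and let $\vartheta=(1-\theta)p/p_0$. Then $w_0^\vartheta w_1^{1-\vartheta}=1$, and \eqref{eq:RH} reads $\av{w_0}^\vartheta\av{w_1}^{1-\vartheta}\le A^p$. This means that
\[
[w_0]_{1/\vartheta}\le A^{p/\vartheta},\qquad [w_1]_{1/(1-\vartheta)}\le A^{p/(1-\vartheta)}.
\]
Since $[\,\cdot\,]_q$ is non-increasing in $q$, Theorem \ref{thm:main} gives \eqref{eq:SW}. The same reasoning applies to the pairs in (ii). Indeed, their intermediate weights are log-concave. They satisfy \eqref{eq:RH} with the same $A$, because $\gamma_{s,y}\gamma_{s',y'}$ is a multiple of some $\gamma_{s+s',y''}$ for every $s'>0$.

Assume (ii) and fix $\gamma=\gamma_{s,y}$. When we undo the dilation, the Jacobian factors cancel. So \eqref{eq:SW} holds on $U$, with a uniform constant $C_0$, for the norms
\begin{equation}\label{eq:dilated}
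\Big\lVert\Big(\sum_{i=0}^k\lambda^{2i}|\nabla^if|^2\Big)^{1/2}\Big\rVert_{L^{p_j}(\gamma\omega_j)}
\end{equation}
and the corresponding intermediate norm. Let $\ell(f)$ be the Lebesgue average of $f$ over a fixed closed ball in $U$, and let $n_j(\lambda)$ be the norm of $\ell$ with respect to \eqref{eq:dilated}. Interpolating $\ell$ and testing on $f=1$ gives
\[
1\le C_0\,n_0(\lambda)^{1-\theta}n_1(\lambda)^\theta\Big(\int_U\gamma\omega\Big)^{1/p}.
\]
Suppose that $f_\lambda$ has norm \eqref{eq:dilated} at most $1$. Then $\ell(f_\lambda)$ is bounded, and $\nabla f_\lambda\to0$ in $L^1_{loc}(U)$ as $\lambda\to\infty$. If $\ell(f_\lambda)\to c$ along a sequence, then $f_\lambda\to c$ in $L^1_{loc}(U)$, since $U$ is connected. Fatou's lemma gives $|c|^{p_j}\int_U\gamma\omega_j\le1$. Hence
\[
\limsup_{\lambda\to\infty}n_j(\lambda)\le\Big(\int_U\gamma\omega_j\Big)^{-1/p_j},
\]
and \eqref{eq:RH} follows with $A=C_0$.
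\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dist}]
Fix $(s,y)$. By Pr\'ekopa's theorem, $G(u)=\mu_{s,y}(\phi>u)$ is log-concave, and $G(0)=1$. Let $m=\sup\{u:G(u)\ge1/2\}$. Then $G(u)\ge2^{-u/m}$ for $0\le u<m$, and $G(u)\le2^{-u/m}$ for $u>m$. So $\av{(\phi/m)^a}$ is bounded in terms of $a$ alone, for every $a>-1$. For Lipschitz $h$, Gaussian concentration for $\mu_{s,y}$ gives $\av{e^{h-\av h}}\le e^{\operatorname{Lip}(h)^2}$. By the inequalities of H\"older and Jensen,
\begin{equation}\label{eq:moments}
\av{\phi^ae^h}\asymp m^ae^{\av h}\qquad(a>-1),
\end{equation}
with constants depending only on $a$ and a bound for $\operatorname{Lip}(h)$.

We have $\omega=\phi^\alpha e^g\rho$, where $\alpha>-1$ and $g$ is $L$-Lipschitz. Let $\beta=\max(\alpha,0)$, and use the semi-log-concave weight $\phi^\beta\rho$ as the reference weight. By \eqref{eq:moments}, the averages of $\phi^ae^h$ for its localisations are comparable to $m^ae^{\av h}$ whenever $a>-1-\beta$. The relative weights are $w_j=\phi^{\alpha_j-\beta}e^{g_j}$ and $w=\phi^{\alpha-\beta}e^g$. Thus $[w_j]_q$ is bounded for $q=2+|\alpha_0|+|\alpha_1|$, and $[w]_p$ is bounded because $\alpha-\beta\le0$. Theorem \ref{thm:main} applies.
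\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
One inclusion is proved as in Lemma \ref{lem:simple}. For the other, let $\nabla^kf\in L^p(\omega)$. An integrable log-concave weight satisfies Cheeger's inequality \cite{Bob}, and hence the $L^p$ Poincar\'e inequality, with some finite constant. So $f\in W^{k,p}(\omega)$. The hypotheses are invariant under dilations. By Theorem \ref{thm:iff}, \eqref{eq:SW} therefore holds uniformly in $\lambda$ when $|J^kf|^2$ is replaced by $\sum_i\lambda^{2(i-k)}|\nabla^if|^2$. The resulting norms dominate the homogeneous ones. As $\lambda\to\infty$, the intermediate norm of $f$ tends to $\norm{\nabla^kf}_{L^p(\omega)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wiener}]
The finite-dimensional Gaussian Sobolev spaces embed isometrically in the Malliavin--Sobolev spaces. By Theorem \ref{thm:main} with $w_0=w_1=1$, the interpolation norm of a smooth cylindrical function is at most $C$ times its norm in $\mathbb D^{k,p}$. The reverse inequality follows as in Lemma \ref{lem:simple}. These functions are dense in $\mathbb D^{k,p}$. They are also dense in $\mathbb D^{k,1}\cap\mathbb D^{k,p_1}=\mathbb D^{k,p_1}$, and so in the interpolation space \cite[Theorem 4.2.2]{BL}.
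\end{proof}

\section{Final remarks}\label{sec:final}
\subsection{Evolution equations}
Suppose that linear operators $\mathcal T(t)$ on $W_0+W_1$, for instance a Fokker--Planck semigroup minus its equilibrium projection, have norm at most $m_j(t)$ on $W_j$. Under the hypotheses of Theorem \ref{thm:main},
\[
\norm{\mathcal T(t)f}_{W^{k,p}(\omega)}\le C\,m_0(t)^{1-\theta}m_1(t)^\theta\norm f_{W^{k,p}(\omega)}
\]
for every $f\in W^{k,p}(\omega)$, with $C$ independent of $d$. The additional integrability of the solution assumed in \cite[\S8.2]{CE} is not needed for these weights.

\subsection{Limitations and open problems}
The equality of the two orders cannot be dropped from Theorem \ref{thm:main}. On $U=(0,\epsilon)$, with all weights equal to $1$, the function $f(x)=x$ satisfies
\[
\norm f_{W^{1,p}}\ge c\,\epsilon^{-1/2}\norm f_{L^p}^{1/2}\norm f_{W^{2,p}}^{1/2}.
\]
So $[L^p,W^{2,p}]_{1/2}$ does not embed in $W^{1,p}$ uniformly over convex sets. This example leaves room for the following.

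\begin{ques*}
Is there a dimension-free formula for different orders when $U=\R^d$ and $\nabla^2V$ is bounded from both sides?
\end{ques*}

Theorem \ref{thm:main} does not contain the first-order theorem of \cite{CE}, which needs no convexity and allows $p_0=p_1=1$. In that case the maximal inequality \eqref{eq:astar} is unavailable.

\begin{ques*}
Does Theorem \ref{thm:iff} remain true for $p_0=p_1=1$?
\end{ques*}

\appendix
\section{Additional proofs}
\subsection{Proof of Lemma \ref{lem:weights}}
The lower bound in (ii) is H\"older's inequality. Condition on $Y_s=y$, and let $\tau_i$ be the first time $s'\ge s$ at which the continuous martingale $\E_{s'}u$ reaches $2^i\av u$. Given $\mathcal F_{\tau_i}$, on $\{\tau_i<\infty\}$, the event $\{\tau_{i+1}=\infty\}$ has probability at least $1/2$. By the lower bound in (ii), its conditional probability under $u\PP$ is at least $2^{-q}/A$. Since $\E_{s'}u\to u(X)$,
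\[
\av{u\one_{\{u>2^i\av u\}}}\le(1-2^{-q}/A)^i\av u.
\]
Summing over $i$ gives $\av{u^{\kappa'}}^{1/\kappa'}\le C\av u$ for some $\kappa'>1$. The upper bound in (ii) follows by H\"older's inequality. The same reverse H\"older inequality for the dual weight $u^{-1/(q-1)}$ gives (i).

By (i), $|\E_sg|^{\tilde q}\le C\,\E_s[u|g|^{\tilde q}]/\E_su$. So (iii) follows from Doob's inequality in $L^{q/\tilde q}(u\PP)$.

For (iv), write $M^*=\sup_s|M(s)|$ and $S=[M]_\infty^{1/2}$. Start at the first time when $|M|$ reaches $\lambda$. By the $L^2$ isometry, the event $\{M^*>2\lambda,\ S\le\epsilon\lambda\}$ then has conditional probability at most $C\epsilon^2$. By (ii),
\[
\E[u\one_{\{M^*>2\lambda,\ S\le\epsilon\lambda\}}]\le C\epsilon^{2/\kappa}\,\E[u\one_{\{M^*\ge\lambda\}}].
\]
The same holds with $M^*$ and $S$ interchanged, and both inequalities hold conditionally on $Y_1$. Condition on $Y_1$ and stop $M$ so that all moments are finite. Integration against $\lambda^{m-1}d\lambda$, with $\epsilon$ small, gives (iv) for the stopped martingale. Monotone convergence removes the stopping. \qed

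\subsection{Proof of Lemma \ref{lem:poincare}}
Let $\mu=\mu_{s,y}$, with density $\varrho$. We first check that $C_c^\infty(\R^d;H)$ is dense in $W^{1,m}(\mu;H)$. After a cut-off we may assume that $g$ has bounded support. Fix $x_0\in U$, and for $\vartheta\in(1/2,1)$ put $x_\vartheta=x_0+\vartheta(x-x_0)$. Since $\varrho$ is bounded and log-concave, $\varrho(x)/\varrho(x_\vartheta)$ is bounded on $U$, uniformly in $\vartheta$. So the maps $g\mapsto g(x_\vartheta)$ are uniformly bounded on $L^m(\mu)$ and tend strongly to the identity as $\vartheta\to1$. The same then holds on $W^{1,m}(\mu;H)$. The function $g(x_\vartheta)$ is locally in $W^{1,m}$ on a neighbourhood of $\overline U$, and can be mollified.

By Caffarelli's contraction theorem \cite{Caf}, $\mu$ is the image of the standard Gaussian measure under a $\sqrt2\,t$-Lipschitz map. Pisier's inequality \cite{Pis} states that, for Lipschitz $F:\R^d\to H$ and independent standard Gaussian vectors $G,G'$,
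\[
\mathrm E|F(G)-\mathrm EF(G)|^m\le(\pi/2)^m\,\mathrm E|\nabla F(G)G'|^m.
\]
By the equivalence of Gaussian moments, the right side is at most $C\,\mathrm E|\nabla F(G)|^m$. Composing with the Lipschitz map gives $\norm{g-\av g}_m\le Ct\norm{\nabla g}_m$ for $g\in C_c^\infty(\R^d;H)$, and hence for all $g\in W^{1,m}(\mu;H)$. The lemma follows by iteration. \qed

\subsection{Proof of Lemma \ref{lem:Hminus}}
Let $h\in C_c^\infty(\R^d;H)$ with $|h|\le1$. We claim that there is $\psi:U\to H\otimes\R^d$ with
\begin{equation}\label{eq:psi}
|\psi|\le Ct,\qquad\norm{\nabla\psi}_2\le1,\qquad\av{h\cdot(g-\av g)}=\av{\psi\cdot\nabla g}
\end{equation}
for all $g\in W^{1,r}(\mu;H)$. By density it suffices to consider $g\in C_c^\infty(\R^d;H)$.

Suppose first that $\mu=e^{-F}dx$ on $\R^d$, where $F$ is smooth and its Hessian is bounded and at least $c=s/4$. Let $\mathcal L=\Delta-\nabla F\cdot\nabla$. The reverse local Poincar\'e inequality \cite[Theorem 4.7.2]{BGL}, summed over the components of $h$, gives
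\[
|\nabla e^{\tau\mathcal L}h|^2\le\frac{c}{e^{2c\tau}-1}.
\]
Put $\Phi=\int_0^\infty(e^{\tau\mathcal L}h-\av h)\,d\tau$ and $\psi=\nabla\Phi$. Then $|\psi|\le\pi/(2\sqrt c)$ and $-\mathcal L\Phi=h-\av h$. Integration by parts gives the identity in \eqref{eq:psi}. Bochner's formula gives $\norm{\nabla^2\Phi}_2\le\norm{\mathcal L\Phi}_2\le1$.

For general $\mu=\mu_{s,y}$, the convolution of $\mu$ with a Gaussian of small variance is of the above form. As the variance tends to $0$, the densities converge to that of $\mu$ in $L^1(\R^d)$ and locally uniformly in $U$. A subsequence of the corresponding fields $\psi$ converges weak-$*$ in $L^\infty$ and weakly in $W^{1,2}_{loc}(U)$. Its limit satisfies \eqref{eq:psi}.

By Lemma \ref{lem:poincare} for $\mu_{s',Y_{s'}}$, we have $\E_s|\psi-\E_{s'}\psi|^2\le C/s'$. Since $|\psi|\le Ct$ and $r'\ge2$, it follows that
\[
(\E_s|\psi-\E_{s'}\psi|^{r'})^{1/r'}\le Ct(s/s')^{1/r'}.
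\]
Therefore
\begin{align*}
\av{\psi\cdot\nabla g}&=\E_s[\E_{s'}\psi\cdot\E_{s'}\nabla g]+\E_s[(\psi-\E_{s'}\psi)\cdot\nabla g]\\
&\le Ct\,\E_s|\E_{s'}\nabla g|+Ct(s/s')^{1/r'}\norm{\nabla g}_r.
\end{align*}
Taking the supremum over $h$ proves the lemma. \qed

\end{document}
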